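\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Pj}{\mathrm{P}}
\newcommand{\E}{\mathbb{E}_\theta}
\newcommand{\Prob}{\mathbb{P}_\theta}

\title{A short proof of local confidence optimality\\ for projection structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a general family of \emph{projection structures}, Belitser and Nurushev constructed a confidence ball whose size is of the order of the \emph{oracle rate} and which has high coverage under the \emph{excessive bias restriction} (EBR). We give a short proof of this theorem, including the estimation and contraction results behind it, for the same procedures and the same range of tuning constants. The proof consists of one exponential moment bound and one deterministic inequality, which is used twice with the data and the signal interchanged. It also gives the strong size relation under a weaker condition, and oracle inequalities with constant one in front of the approximation error. The original theorem further claims that the size relation needs no subadditivity condition on the family. We show by an example that this claim is false, and we prove a corrected version.
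\end{abstract}

\section{Introduction}

Let the data be a random element
\begin{equation}\label{model}
Y=\theta+\sigma\xi,\qquad \theta\in\Theta\subseteq\mathcal{Y},\qquad \E\xi=0,
\end{equation}
of a real Hilbert space $\mathcal{Y}$, typically $\mathbb{R}^N$ with a large $N$. The noise level $\sigma>0$ is known. The law of $\xi$ is unknown and may vary with $\theta$. The possible \emph{structures} of $\theta$, such as sparsity patterns or levels of smoothness, form a finite or countable set $\mathcal{I}$. Each $I\in\mathcal{I}$ comes with a closed linear subspace $\mathbb{L}_I$, the orthogonal projection $\Pj_I$ onto it, and a complexity $\rho(I)$. Procedures are judged against the \emph{oracle rate}
\[
r^2(\theta)=\min_{I\in\mathcal{I}}\big\{\|\theta-\Pj_I\theta\|^2+\sigma^2\rho(I)\big\}.
\]

Estimation at this rate is the subject of model selection theory \cite{BM}, and posterior contraction for general linear structures is studied in \cite{GVZ}. \emph{Uncertainty quantification} is harder, since a ball of radius of order $r(\theta)$ cannot in general cover every $\theta$; see \cite{Li,Baraud}. The remedy is to require coverage only outside a set of deceptive parameters. This was done for smoothness in \cite{SVZ,B17} and for sparsity in \cite{BN20,BG}. The main theorem of Belitser and Nurushev \cite[Theorem 4.3]{BN} does it for general projection structures. We give a simpler proof of that theorem.

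\section{The scope of the paper}

We prove Theorem 4.3 of \cite{BN} under its Conditions \eqref{A1}--\eqref{A3}, together with the estimation, contraction and structure recovery results that accompany it. No result of \cite{BN} or of any other paper is used in the proofs. The second ball of \cite{BN}, whose radius contains a term $\sigma N^{1/4}$, and the applications given there are not treated.

\subsection{The idea of the proof}
The structure selector and the oracle minimize the same kind of penalized criterion, the first at $Y$ and the second at $\theta$. If complexity is subadditive, then merging a minimizer with a structure $I$ improves the fit by at most a multiple of $\rho(I)$. By the triangle inequality, this property passes from $\theta$ to $Y$ and from $Y$ to $\theta$ (Lemma \ref{lem_merge}). Used for the oracle, it shows that the selector is not too complex. Used for the selector, it shows that the selector is not too biased. Model averaging needs no separate treatment, because a structure drawn from the averaging weights is an approximate minimizer. A single exponential moment controls both its optimization error and the noise (Lemma \ref{lem_moment}).

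\subsection{Relation to earlier proofs}
The proof in \cite{BN} bounds the expected weight of each structure, in three versions according to the position of two subspaces. Contraction and estimation are then derived separately, each by truncating the noise and splitting a sum over structures into three parts. Estimation also needs fourth moment bounds. The upper and lower bounds on the selected complexity take two more arguments, one of which needs intersections of subspaces. Here all these results are read off from two pathwise inequalities (Lemma \ref{lem_two}).

The shortest proof of a comparable result that we know is due to Belitser, Serra and Vegelien \cite{BSV}. Like ours, it works directly with the minimizing property of the selector and with subadditivity. It concerns the quantile loss, coordinate subspaces and sufficiently large tuning constants. It does not cover model averaging or contraction, and it argues separately for estimation and coverage.

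Several of our ingredients are borrowed. Comparison with a merged structure occurs in the proofs of parts (ii) and (iii) of \cite[Theorem 4.2]{BN}, and the final step from estimation and complexity bounds to coverage is also from \cite{BN}. Weighted union bounds over sums of two subspaces, and the argument of Proposition \ref{prop_pair}, are standard in model selection; cf.\ \cite{BM}. Studying a draw from exponential weights through an exponential moment is a PAC-Bayesian device; cf.\ \cite{Catoni,AL}. What we add is the symmetric Lemma \ref{lem_merge}, and the observation that this lemma and one moment bound give the whole theorem.

\subsection{One claim needs a correction}
Theorem 4.3 of \cite{BN} contains the additional sentence that its size relation holds without \eqref{A3}. Theorem 4.1 there is also stated without \eqref{A3}. We do not prove these claims as stated, because they are false (Proposition \ref{prop_false}). They rest on the inequality
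\begin{equation}\label{wrong}
\|\Pj_{\mathbb{L}_I+\mathbb{L}_J}x\|^2\le\|\Pj_Ix\|^2+\|\Pj_Jx\|^2,
\end{equation}
used in the proof of \cite[Lemma 5.1]{BN}, which fails for two lines at a small angle. Proposition \ref{prop_pair} restores the claims under a moment condition on pairs of structures. That condition holds whenever \eqref{wrong} is valid, and for every family if the noise is standard normal.

\subsection{Organization of the rest of the paper}
Section \ref{sec_prelim} recalls the conditions and procedures of \cite{BN}. The results are stated in Section \ref{sec_main}. Section \ref{sec_proofs} contains the complete proof of the main theorem. The appendix deals with the case where \eqref{A3} is not assumed.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
For $y\in\mathcal{Y}$ and $\lambda>0$, define the criterion
\[
F_{y,\lambda}(I)=\|y-\Pj_Iy\|^2+\lambda\sigma^2\rho(I),\qquad I\in\mathcal{I}.
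\]
We write $a(I)=\|\theta-\Pj_I\theta\|^2$ for the approximation error at the true parameter, and $B(x,R)=\{\theta\in\Theta:\|\theta-x\|\le R\}$.

\subsection{Conditions}
The first two conditions concern the noise and the complexity $\rho:\mathcal{I}\to[0,\infty)$. The third is subadditivity.

\smallskip\noindent{\sc Condition (A1).} There are $\alpha\in(0,1]$ and $d_I\ge0$ such that
\begin{equation}\tag{A1}\label{A1}
\E\exp\{\alpha\|\Pj_I\xi\|^2\}\le e^{d_I},\qquad I\in\mathcal{I},\ \theta\in\Theta.
\end{equation}
{\sc Condition (A2).} There are $\nu,C_\nu>0$ such that
\begin{equation}\tag{A2}\label{A2}
\sum\nolimits_{I\in\mathcal{I}}e^{-\nu\rho(I)}\le C_\nu,\qquad \rho(I)\ge d_I,\quad I\in\mathcal{I}.
\end{equation}
{\sc Condition (A3).} To every pair $I,J\in\mathcal{I}$ corresponds a structure $I\vee J=J\vee I\in\mathcal{I}$ with
\begin{equation}\tag{A3}\label{A3}
\mathbb{L}_I\cup\mathbb{L}_J\subseteq\mathbb{L}_{I\vee J},\qquad \rho(I\vee J)\le\rho(I)+\rho(J).
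\end{equation}
By \eqref{A2}, the sets $\{I:\rho(I)\le c\}$ are finite, so each $F_{y,\lambda}$ attains its minimum.

\subsection{Construction of the data dependent measure (DDM)}
As in \cite{BN}, fix any
\begin{equation}\label{kappa}
\varkappa>(32\nu+10+\alpha)/(4\alpha),
\end{equation}
and put $F=F_{Y,2\varkappa}$. The \emph{structure selector} $\hat I$ minimizes $F$, with ties broken by a fixed rule. Let $\hat\pi(I|Y)$ be either of the following two distributions on $\mathcal{I}$:
\[
\tilde\pi(I|Y)=\frac{e^{-F(I)/(2\sigma^2)}}{\sum_{J\in\mathcal{I}}e^{-F(J)/(2\sigma^2)}}
\quad\text{(averaging)},\qquad
\check\pi(I|Y)=1\{I=\hat I\}\quad\text{(selection)}.
\]
Let $S$ be a random structure with conditional law $\hat\pi(\cdot|Y)$; for selection, $S=\hat I$. Let $Z$ be any centered vector that satisfies \eqref{A1} in place of $\xi$ and is independent of $(Y,S)$. Put
\[
\vartheta=\Pj_S(Y+\sigma Z),\qquad
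\hat\theta=\E(\Pj_SY|Y)=\sum\nolimits_{I\in\mathcal{I}}\hat\pi(I|Y)\Pj_IY.
\]
The DDM of \cite{BN} is the conditional law of $\vartheta$ given $Y$, and $\hat\theta$ is its mean. From now on $\Prob$ and $\E$ refer to the joint law of $(Y,S,Z)$. Thus the expected DDM mass of a set $G$ is $\Prob(\vartheta\in G)$, and likewise for sets of structures. All results hold for both choices of $\hat\pi$.

\begin{remark}
Sequence models with $\theta\in\ell_2$, $\xi\notin\ell_2$ and finite dimensional $\mathbb{L}_I$ are covered too. Only differences of criteria are used, so one may replace $\|y-\Pj_Iy\|^2$ by $-\|\Pj_Iy\|^2$ in $F_{y,\lambda}$. The procedures remain well defined by \eqref{kappa}, since a union bound shows that $\sup_I\{\alpha\|\Pj_I\xi\|^2-(1+\nu)\rho(I)\}$ is almost surely finite.
\end{remark}

\section{Main results}\label{sec_main}

\subsection{Oracle rate}
Put $r^2(I,\theta)=F_{\theta,1}(I)=a(I)+\sigma^2\rho(I)$. The \emph{oracle} $I_o$ is a minimizer of $F_{\theta,1}$, so that $r^2(\theta)=r^2(I_o,\theta)$. Again as in \cite{BN}, fix $\delta\in(0,1)$ and
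\begin{equation}\label{tau}
\tau_0>\tfrac{1+\delta}{1-\delta}\,\bar\tau,\qquad\text{where}\quad\bar\tau=3(1+\alpha\varkappa)/\alpha.
\end{equation}
The \emph{$\tau_0$-oracle} $I_*$ is a minimizer of $F_{\theta,\tau_0}$.

\subsection{Estimation, DDM contraction and structure recovery}

\begin{theorem}\label{th1}
Assume \eqref{A1}--\eqref{A3} and put $C=5\bar\tau(1+2\alpha\varkappa)$. Let $T$ be either $\vartheta$ or $\hat\theta$. For all $\theta\in\Theta$ and $M\ge0$,
\[
\Prob\big(\|T-\theta\|^2\ge a(I_o)+C\sigma^2\rho(I_o)+M\sigma^2\big)\le(C_\nu+2)e^{-M/C}.
\]
In particular, the same bound holds with the threshold $Cr^2(\theta)+M\sigma^2$.
\end{theorem}

The next theorem places the complexity of $S$ between those of the two oracles.

\begin{theorem}\label{th2}
Assume \eqref{A1}--\eqref{A3} and put $m=\alpha(\tau_0+\bar\tau)/3$. For all $\theta\in\Theta$ and $M\ge0$,
\begin{align}
\Prob\big(\rho(S)\le\delta\rho(I_*)-M\big)&\le C_\nu e^{-mM},\label{lower}\\
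\Prob\big(\rho(S)\ge2\alpha\varkappa\rho(I_o)+M\big)&\le C_\nu e^{-3M/4}.\label{upper}
\end{align}
\end{theorem}

\subsection{Confidence ball under EBR}
For either choice of the center $\hat\theta$, the radius is based on $\hat r^2=\sigma^2(1+\rho(\hat I))$.

\smallskip\noindent{\sc Condition EBR.} For $t\ge0$, the excessive bias restriction defines the class
\[
\Theta_{\rm eb}(t)=\big\{\theta\in\Theta:\ \|\theta-\Pj_{I_*}\theta\|^2\le t\sigma^2(1+\rho(I_*))\big\}.
\]
The following is the main theorem of \cite{BN}, with explicit constants.

\begin{theorem}\label{th3}
Assume \eqref{A1}--\eqref{A3} and put $M_2=C/\delta$, with $C$ from Theorem \ref{th1}. For $t,M\ge0$, let $\hat R_M^2=(t+1)M_2\hat r^2+(t+2)M\sigma^2$. Then
\begin{align}
\sup_{\theta\in\Theta_{\rm eb}(t)}\Prob\big(\theta\notin B(\hat\theta,\hat R_M)\big)&\le(2C_\nu+2)e^{-M/M_2},\label{coverage}\\
\sup_{\theta\in\Theta}\Prob\big(\hat r^2\ge2\alpha\varkappa\sigma^2\rho(I_o)+(M+1)\sigma^2\big)&\le C_\nu e^{-3M/4}.\label{size}
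\end{align}
In particular, \eqref{size} holds with $r^2(\theta)$ in place of $\sigma^2\rho(I_o)$.
\end{theorem}

\begin{remark}
Relation \eqref{size} is the strong size relation of \cite{BN}. It is stated there with $e^{-M/2}$ and under a stronger Condition (A3'), which requires the family to be closed under sums and intersections. Here \eqref{A3} suffices.
\end{remark}

\subsection{Results without Condition (A3)}
Condition \eqref{A3} cannot simply be dropped.

\begin{proposition}\label{prop_false}
There is a model with $\sigma=1$ that satisfies \eqref{A1} and \eqref{A2}, and has parameters $\theta_n$ with $r^2(\theta_n)=1$, such that for every $\varkappa>0$ and all large $n$,
\[
\mathbb{P}_{\theta_n}\big(\hat r^2\ge n,\ \|\hat\theta-\theta_n\|\ge n/2\big)\ge1/2.
\]
Hence \eqref{A1} and \eqref{A2} imply neither the size relation nor the estimation bound, whatever the constants.
\end{proposition}

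What is missing is control of the noise on sums of two subspaces. Let $\Pj_{I,J}$ be the projection onto the closure of $\mathbb{L}_I+\mathbb{L}_J$, and consider the condition
\begin{equation}\tag{A1'}\label{pair}
\E\exp\big\{\tfrac\alpha2\|\Pj_{I,J}\xi\|^2\big\}\le e^{(\rho(I)+\rho(J))/2},\qquad I,J\in\mathcal{I},\ \theta\in\Theta.
\end{equation}

\begin{proposition}\label{prop_pair}
Assume \eqref{A1}, \eqref{A2} and \eqref{pair}, and put $M_3=4\varkappa+6/\alpha$. There is $C'=C'(\alpha,\nu,\varkappa)$ such that for all $\theta\in\Theta$, $M\ge0$ and $T\in\{\vartheta,\hat\theta\}$,
\begin{align*}
\Prob\big(r^2(S,\theta)\ge M_3r^2(\theta)+M\sigma^2\big)&\le C_\nu e^{-\alpha M/12},\\
\Prob\big(\hat r^2\ge M_3r^2(\theta)+(M+1)\sigma^2\big)&\le C_\nu e^{-\alpha M/12},\\
\Prob\big(\|T-\theta\|^2\ge C'r^2(\theta)+M\sigma^2\big)&\le(C_\nu+2)e^{-M/C'}.
\end{align*}
\end{proposition}

\begin{remark}
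These are the claims made without \eqref{A3} in Theorems 4.1--4.3 of \cite{BN}. Given \eqref{A1} and \eqref{A2}, Condition \eqref{pair} is automatic in three cases.
\begin{itemize}
\item[(a)] Inequality \eqref{wrong} holds for $x=\xi$, as it does for commuting projections. Apply the Cauchy--Schwarz inequality.
\item[(b)] Condition \eqref{A3} holds. Use $\|\Pj_{I,J}\xi\|\le\|\Pj_{I\vee J}\xi\|$ and Jensen's inequality.
\item[(c)] The noise is standard normal. Then $\log\E e^{\alpha\|\Pj\xi\|^2}$ is proportional to the rank of the projection $\Pj$. Use $\dim(\mathbb{L}_I+\mathbb{L}_J)\le\dim\mathbb{L}_I+\dim\mathbb{L}_J$ and Jensen's inequality.
\end{itemize}
\end{remark}

\section{Proofs}\label{sec_proofs}
After dividing \eqref{model} by $\sigma$, we may take $\sigma=1$. Fix $\theta\in\Theta$. Conditions \eqref{A1}--\eqref{A3} are in force throughout this section. We use \eqref{kappa} only through its consequences
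\begin{equation}\label{const}
\alpha\varkappa-\alpha-1-\nu\ge\tfrac34,\qquad \alpha\varkappa\ge2,\qquad \bar\tau\ge3(1+\nu)/\alpha.
\end{equation}

\subsection{Technical lemmas}
The first lemma is deterministic.

\begin{lemma}\label{lem_merge}
Suppose $F_{x,\lambda}(I_0)\le\min F_{x,\lambda}+u$. Then for all $y\in\mathcal{Y}$ and $I_1\in\mathcal{I}$,
\[
\|\Pj_{I_1}y\|^2-\|\Pj_{I_0}y\|^2\le\Big(\sqrt{\lambda\rho(I_1)+u}+\|\Pj_{I_0\vee I_1}(y-x)\|\Big)^2.
\]
\end{lemma}
\begin{proof}
Let $K=I_0\vee I_1$. Then $\mathrm{Q}=\Pj_K-\Pj_{I_0}$ is the projection onto a subspace of $\mathbb{L}_K$. The inequality $F_{x,\lambda}(I_0)\le F_{x,\lambda}(K)+u$ and \eqref{A3} give $\|\mathrm{Q}x\|^2\le\lambda\rho(I_1)+u$. The left side of the claim is at most $\|\Pj_Ky\|^2-\|\Pj_{I_0}y\|^2=\|\mathrm{Q}y\|^2$, and $\|\mathrm{Q}y\|\le\|\mathrm{Q}x\|+\|\Pj_K(y-x)\|$.
\end{proof}

Let $U=F(S)-F(\hat I)\ge0$ be the optimization error of $S$. For a nonrandom $J\in\mathcal{I}$, put
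\[
z_J=\|\Pj_{S\vee J}\xi\|,\qquad W_J=U/2+\alpha z_J^2-(1+\nu)\rho(S)-\rho(J).
\]
Since $\alpha\le1$,
\begin{equation}\label{noise}
\alpha(U/2+z_J^2)\le(1+\nu)\rho(S)+\rho(J)+W_J.
\end{equation}

\begin{lemma}\label{lem_moment}
For every $J\in\mathcal{I}$, we have $\E e^{W_J}\le C_\nu$.
\end{lemma}
\begin{proof}
Both choices of $\hat\pi$ satisfy $\hat\pi(I|Y)\,e^{(F(I)-F(\hat I))/2}\le1$. Summing over the values of $S$ and using \eqref{A1}--\eqref{A3},
\[
\E e^{W_J}\le\sum_{I\in\mathcal{I}}e^{-(1+\nu)\rho(I)-\rho(J)}\,\E e^{\alpha\|\Pj_{I\vee J}\xi\|^2}
\le\sum_{I\in\mathcal{I}}e^{-\nu\rho(I)}\le C_\nu.\qedhere
\]
\end{proof}

We now use Lemma \ref{lem_merge} once in each direction.

\begin{lemma}\label{lem_two}
For every $J\in\mathcal{I}$,
\begin{align}
\rho(S)&\le2\alpha\varkappa\rho(I_o)+\tfrac43W_{I_o},\label{over}\\
a(S)-a(J)&\le\bar\tau\big(\rho(S)+\rho(J)\big)+\tfrac3\alpha W_J.\label{under}
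\end{align}
\end{lemma}
\begin{proof}
The inequality $F(S)\le F(I_o)+U$ reads
\begin{equation}\label{basic}
2\varkappa\big(\rho(S)-\rho(I_o)\big)\le U+\|\Pj_SY\|^2-\|\Pj_{I_o}Y\|^2.
\end{equation}
The oracle minimizes $F_{\theta,1}$. So Lemma \ref{lem_merge}, with $(x,y)=(\theta,Y)$ and $(I_0,I_1)=(I_o,S)$, bounds the right side by $U+2\rho(S)+2z_{I_o}^2$. Multiplying by $\alpha/2$ and using \eqref{noise}, we get
\[
(\alpha\varkappa-\alpha-1-\nu)\rho(S)\le(\alpha\varkappa+1)\rho(I_o)+W_{I_o}.
\]
By \eqref{const}, this implies \eqref{over}.

In turn, $S$ minimizes $F_{Y,2\varkappa}$ up to $U$. Lemma \ref{lem_merge}, with $(x,y)=(Y,\theta)$ and $(I_0,I_1)=(S,J)$, and the inequality $(p+q)^2\le\frac32p^2+3q^2$ give
\[
a(S)-a(J)=\|\Pj_J\theta\|^2-\|\Pj_S\theta\|^2\le3\varkappa\rho(J)+3(U/2+z_J^2).
\]
Now \eqref{under} follows from \eqref{noise}, since $3\varkappa+3/\alpha=\bar\tau$ and $3(1+\nu)/\alpha\le\bar\tau$.
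\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $V=\max\{0,\,W_{I_o},\,\alpha\|\Pj_SZ\|^2-\rho(S)\}$. Then $\E e^V\le C_\nu+2$, by Lemma \ref{lem_moment} and because $Z$ satisfies \eqref{A1} and is independent of $S$. Consider
\[
a(S)-a(I_o),\qquad \|\Pj_S\xi\|^2,\qquad \|\Pj_SZ\|^2.
\]
Each of these is at most $\bar\tau(\rho(S)+\rho(I_o)+V)$: the first by \eqref{under}, the second by $\|\Pj_S\xi\|\le z_{I_o}$ and \eqref{noise}, the third by the definition of $V$. By \eqref{over}, this bound is at most $\frac C5(\rho(I_o)+V)$. Hence
\begin{align*}
\|\vartheta-\theta\|^2&\le a(S)+2\|\Pj_S\xi\|^2+2\|\Pj_SZ\|^2\le a(I_o)+C\rho(I_o)+CV,\\
\|\hat\theta-\theta\|^2&\le\E\big(a(S)+\|\Pj_S\xi\|^2\,\big|\,Y\big)\le a(I_o)+C\rho(I_o)+C\,\E(V|Y),
\end{align*}
where the second line uses Jensen's inequality. Jensen's inequality also gives $\E e^{\E(V|Y)}\le\E e^V$. Markov's inequality completes the proof for both choices of $T$.
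\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The definition of $I_*$ gives $\tau_0(\rho(I_*)-\rho(S))\le a(S)-a(I_*)$. Together with \eqref{under} for $J=I_*$, this yields
\[
(\tau_0-\bar\tau)\rho(I_*)\le(\tau_0+\bar\tau)\rho(S)+\tfrac3\alpha W_{I_*}.
\]
By \eqref{tau}, $\tau_0-\bar\tau>\delta(\tau_0+\bar\tau)$, so $\delta\rho(I_*)-\rho(S)\le W_{I_*}/m$. Lemma \ref{lem_moment} and Markov's inequality turn this into \eqref{lower}, and \eqref{over} into \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The size relation \eqref{size} is \eqref{upper} for $S=\hat I$. For coverage, apply Theorem \ref{th1} to $\hat\theta$ and \eqref{lower} to $S=\hat I$. Since $M_2\ge C$ and $m\ge1$, with probability at least $1-(2C_\nu+2)e^{-M/M_2}$ we have both
\[
\|\hat\theta-\theta\|^2\le Cr^2(\theta)+M\qquad\text{and}\qquad\delta\rho(I_*)\le\rho(\hat I)+M/M_2.
\]
If $\theta\in\Theta_{\rm eb}(t)$, then $r^2(\theta)\le a(I_*)+\rho(I_*)\le(t+1)(1+\rho(I_*))$. As $C=\delta M_2$, on the above event
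\[
\|\hat\theta-\theta\|^2\le(t+1)M_2\big(\delta+\delta\rho(I_*)\big)+M\le(t+1)(M_2\hat r^2+M)+M=\hat R_M^2.\qedhere
\]
\end{proof}

\section{Appendix: proofs of the results without Condition (A3)}

\begin{proof}[Proof of Proposition \ref{prop_false}]
Let $e_0,e_1,\ldots$ be an orthonormal basis of $\ell_2$. Take $\mathcal{I}=\{0,1,\ldots\}$, $\rho(k)=k+1$, and
\[
\mathbb{L}_0=\mathbb{R}e_0,\qquad \mathbb{L}_k=\mathbb{R}(ke_0+e_k),\quad k\ge1.
\]
Let $\Theta=\{\theta_n=n^2e_0:\,n\ge1\}$. Under $\theta_n$, let $\xi=\pm ne_n$ with probability $1/2$ each. Then $\Pj_k\xi=0$ for $k\ne n$, and $\|\Pj_n\xi\|^2=n^2/(n^2+1)<1$. So \eqref{A1} and \eqref{A2} hold with $\alpha=d_I=\nu=C_\nu=1$. Also $r^2(\theta_n)=1$, because $\theta_n\in\mathbb{L}_0$.

On the event $\xi=ne_n$ we have $Y\in\mathbb{L}_n$, while every other $\mathbb{L}_k$ is orthogonal to $e_n$. Hence $F(n)=2\varkappa(n+1)$ and $F(k)\ge n^2+2\varkappa(k+1)$ for $k\ne n$. Therefore
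\[
\sum_{k\ne n}e^{-(F(k)-F(n))/2}\le e^{\varkappa n-n^2/2}\sum_{k\ge0}e^{-\varkappa k}<1
\]
for large $n$. It follows that $\hat I=n$ and $\hat\pi(n|Y)\ge1/2$. Thus $\hat r^2=n+2$, and the $e_n$-coordinate of $\hat\theta-\theta_n$ equals $n\hat\pi(n|Y)\ge n/2$.
\end{proof}

\begin{remark}
Keeping only the plane spanned by $e_0,e_n$ and the structures $0$ and $n$ gives the same conclusion for a sequence of models in $\mathbb{R}^2$ with $\alpha=\nu=C_\nu=1$. So even in dimension two, no constants depending only on $\alpha,\nu,C_\nu,\varkappa$, as those of \cite{BN} do, can work.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop_pair}]
Take $\sigma=1$ and $U$ as before. Put $z=\|\Pj_{S,I_o}\xi\|$ and define $W$ by
\begin{equation}\label{noise2}
U+\alpha z^2=(1+2\nu)\rho(S)+\rho(I_o)+2W.
\end{equation}
Summing over the values of $S$ as in Lemma \ref{lem_moment}, now with \eqref{pair}, gives $\E e^W\le C_\nu$. The vector $y=\theta+\Pj_{S,I_o}\xi$ has the same projections onto $\mathbb{L}_S$ and $\mathbb{L}_{I_o}$ as $Y$, and $\|y-\theta\|=z$. Hence
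\[
\|\Pj_SY\|^2-\|\Pj_{I_o}Y\|^2=\|y-\Pj_{I_o}y\|^2-\|y-\Pj_Sy\|^2
\le\big(2a(I_o)+2z^2\big)-\big(\tfrac12a(S)-z^2\big).
\]
Insert this into \eqref{basic}, which did not use \eqref{A3}. With $U+3z^2\le\frac3\alpha(U+\alpha z^2)$ and \eqref{noise2}, we obtain
\[
\tfrac12a(S)+\big(2\varkappa-\tfrac{3+6\nu}{\alpha}\big)\rho(S)\le2a(I_o)+\big(2\varkappa+\tfrac3\alpha\big)\rho(I_o)+\tfrac6\alpha W.
\]
By \eqref{kappa}, the coefficient of $\rho(S)$ exceeds $1/2$. So $r^2(S,\theta)\le M_3r^2(\theta)+12W/\alpha$, and Markov's inequality gives the first claim. The second follows for $S=\hat I$, since $\hat r^2\le1+r^2(\hat I,\theta)$.

For the third, let $V=\max\{0,\,W,\,\alpha\|\Pj_SZ\|^2-\rho(S)\}$. We have bounded $a(S)$ and $\rho(S)$ by a multiple of $r^2(\theta)+V$. By \eqref{noise2} and the definition of $V$, the same is then true of $\|\Pj_S\xi\|^2\le z^2$ and $\|\Pj_SZ\|^2$. As in the proof of Theorem \ref{th1}, for some $C'=C'(\alpha,\nu,\varkappa)$,
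\[
\|\vartheta-\theta\|^2\le C'\big(r^2(\theta)+V\big),\qquad
\|\hat\theta-\theta\|^2\le C'\big(r^2(\theta)+\E(V|Y)\big).
\]
It remains to use $\E e^{\E(V|Y)}\le\E e^V\le C_\nu+2$ and Markov's inequality.
\end{proof}

\end{document}
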